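\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\XOR}{\operatorname{XOR}}

\begin{document}

\title{Rigidity of Isometric Quantum Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can a quantum cellular automaton be an isometry without being unitary? Arrighi and Nesme proved that no such automaton arises by linearizing a classical one. We prove that none exists at all: in every dimension, a shift-invariant, uniformly local isometry of the Hilbert space of finite configurations is unitary. Exact locality is not even needed. If a shift-invariant isometry signals beyond some finite neighbourhood with strength $\eps\le10^{-4}$, then it is unitary, and it lies within $6\eps$, in operator norm, of a reversible quantum cellular automaton with that same neighbourhood. We also answer the question of Arrighi and Nesme on higher dimensions. From dimension two on, openness of a classical automaton is neither necessary nor sufficient for its quantization to be everywhere local.
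\end{abstract}

\section*{Introduction}

A reversible quantum cellular automaton (RQCA) is a unitary evolution which commutes with the shifts and propagates information at bounded speed \cite{SW,ANW1,ANW2}. As a first step towards nonreversible automata, Arrighi and Nesme \cite{AN} proposed to replace the unitary by an isometry. They examined the linearizations $\widetilde F$ of classical cellular automata (CA) that are one-to-one on finite configurations. Their main theorem says that $\widetilde F$ is uniformly local if and only if $F$ is reversible. Its proof builds a signalling protocol from two classical configurations, so it leaves open whether some isometry with no classical counterpart could do better.

Several neighbouring questions have been studied. In the algebraic setting of \cite{SW}, a shift-invariant local homomorphism of the observables is automatically invertible. This does not settle the matter, since for an isometry $G$ the map $X\mapsto G^\dagger XG$ need not be multiplicative. Causal channels and isometries on finite lattices are studied in \cite{PC,SCTS}; there, a nonunitary isometry needs a larger output space. Seifnashri and Shao \cite{SS} obtain non-invertible automata by asking for locality only on topologically trivial regions. As for approximate locality, Ranard, Walter and Witteveen \cite{RWW1,RWW2} round approximately local automorphisms to exact automata in dimension one. Their results and ours are not comparable. They do not assume shift-invariance, and the errors in \cite{RWW2} are measured on one-cell observables. We assume shift-invariance and an error uniform over regions. In exchange we need no invertibility, we treat every dimension, and we get a bound in the global operator norm with no loss in the neighbourhood.

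Section~\ref{s:def} fixes the definitions. In Section~\ref{s:exact} we extend the theorem of \cite{AN} from linearizations to all continuous operators (Theorem~\ref{t:exact}). Section~\ref{s:robust} contains our main result, Theorem~\ref{t:robust}, which replaces locality by a fixed bound on signalling. In Section~\ref{s:open} we return to classical automata. It is shown in \cite{AN} that in dimension one the weaker property of everywhere locality is equivalent to openness, and the case of higher dimensions is left as a problem. Theorem~\ref{t:open} refutes both implications.

\section{Definitions}\label{s:def}

We follow the setting of \cite{AN}. The cells are the points of $\Z^d$, and the alphabet has $n\ge2$ letters, one of which, $q$, is quiescent. The Hilbert space $\cH$ has an orthonormal basis $\ket c$ indexed by the finite configurations, those equal to $q$ at all but finitely many cells. We write $\Omega$ for the all-$q$ basis vector and $\Lambda_m$ for $[-m,m]^d\cap\Z^d$. Scalar products are linear on the right, and all operators are bounded.

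A set $T\subseteq\Z^d$, with complement $\overline T$, gives a factorization $\cH=\cH_T\otimes\cH_{\overline T}$. By padding with $q$'s we also regard $\cH_T$ as a subspace of $\cH$, with orthogonal projection $P_T$. A vector is \emph{finite} if it lies in $\cH_T$ for some finite $T$. Finite vectors are dense.

The reduction of a state $\rho$ to $T$ is written $\rho|_T$. An operator is \emph{localized} in $T$ if it acts as the identity on the factor $\cH_{\overline T}$. Equivalently, it commutes with every unitary localized in a finite subset of $\overline T$. Note that $P_T$ is localized in $\overline T$.

An operator is \emph{shift-invariant} if it commutes with all translations of $\Z^d$. Every finite configuration other than the quiescent one has an infinite orbit, so the multiples of $\Omega$ are the only invariant vectors. A shift-invariant isometry $G$ therefore satisfies $G\Omega=\Omega$ after multiplication by a phase. We always make this normalization.

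Throughout, $N$ is a nonempty finite subset of $\Z^d$.

\begin{defi}[Locality \cite{AN}]
An operator $G$ is \emph{local at $A$ with neighbourhood $N$} if $G^\dagger XG$ is localized in $A+N$ whenever $X$ is localized in $A$. It is \emph{everywhere local} if every finite $A$ admits such an $N$, and \emph{uniformly local} if a single $N$ serves for all finite $A$. A \emph{RQCA} is a shift-invariant, uniformly local unitary.
\end{defi}

We put $T^+=T-N$, so that
\begin{equation}\label{e:miss}
(A+N)\cap T=\emptyset\iff A\cap T^+=\emptyset .
\end{equation}
Let $V$ be a RQCA with neighbourhood $N$, and let $X$ be localized in $T$. If $Y$ is localized in a finite set disjoint from $T^+$, then $V^\dagger YV$ commutes with $X$. Hence $VXV^\dagger$ is localized in $T^+$. This is the structural reversibility of \cite{ANW1,AN}.

Let $D(\rho,\rho')=\frac12\|\rho-\rho'\|_1$ be the trace distance. It does not increase under reduction. For nonzero vectors, $D(\phi,\phi')$ is the distance between the corresponding pure states, which for unit vectors equals $(1-|\ip{\phi}{\phi'}|^2)^{1/2}$.

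\begin{defi}[Signalling strength]
For an isometry $G$, let $s_N(G)$ be the supremum of
$$D\big((G\rho G^\dagger)|_A,(G\rho'G^\dagger)|_A\big)$$
over all finite sets $A$ and all states $\rho,\rho'$ with $\rho|_{A+N}=\rho'|_{A+N}$.
\end{defi}

By the duality between reduction and localization \cite{AN}, $s_N(G)=0$ if and only if $G$ is uniformly local with neighbourhood $N$.

The bound $s_N(G)$ also holds for infinite $A$. Indeed, a state on $\cH_A$ is the limit in trace norm of its reductions to larger and larger finite subsets of $A$, padded with $q$'s. So, for any $A$, let $\psi,\psi'$ be unit vectors with the same reduction to $A+N$, and let $X$ be localized in $A$. Then
\begin{equation}\label{e:sig}
|\ip{G\psi}{XG\psi}-\ip{G\psi'}{XG\psi'}|\le
\begin{cases}
s_N(G)&\text{if $X$ is a projection,}\\
2s_N(G)\|X\|&\text{in general.}
\end{cases}
\end{equation}

\section{Local Isometries}\label{s:exact}

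Call two finite sets $T_1,T_2$ \emph{separated} if $T_1^+\cap T_2^+=\emptyset$. For finite $T$, let $G_T:\cH_T\to\cH_{T^+}$ be the restriction of $P_{T^+}G$ to $\cH_T$. We first show that separated excitations evolve independently. The error terms will be needed in the next section.

\begin{lem}\label{l:factor}
Let $G$ be a shift-invariant isometry with $\eps=s_N(G)<1$.
\begin{itemize}
\item[(a)] If $T$ is finite and $\psi\in\cH_T$ is a unit vector, then $\|G_T\psi\|^2\ge1-\eps$.
\item[(b)] If $T_1,T_2$ are separated and $\psi_i\in\cH_{T_i}$ are unit vectors, then
$$|\ip{G_{T_1}\psi_1\otimes G_{T_2}\psi_2}{G(\psi_1\otimes\psi_2)}|^2\ge1-6\eps .$$
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{e:miss}, $\psi$ and $\Omega$ have the same reduction to $\overline{T^+}+N$. Apply \eqref{e:sig} to the projection $P_{T^+}$.

(b) Let $\phi_i$ be $G_{T_i}\psi_i$, normalized. Let $\Pi_2$ be the projection localized in $T_2^+$ which tests for $\phi_2$. Let $\Pi_1$ be the projection localized in $\overline{T_2^+}$ which tests for $\phi_1$, padded with $q$'s. These commute, and their product is the projection onto the vector $\phi_1\otimes\phi_2$. By (a), $\|\Pi_iG\psi_i\|^2\ge1-\eps$.

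By \eqref{e:miss}, $\overline{T_2^+}+N$ misses $T_2$ and $T_2^++N$ misses $T_1$. So \eqref{e:sig} gives $\|\Pi_iG(\psi_1\otimes\psi_2)\|^2\ge1-2\eps$ for both $i$. The union bound gives $|\ip{\phi_1\otimes\phi_2}{G(\psi_1\otimes\psi_2)}|^2\ge1-4\eps$. Undoing the normalization costs at worst a factor $(1-\eps)^2$.
\end{proof}

When $\eps=0$, the lemma says that $G\cH_T\subseteq\cH_{T^+}$. By induction, it also says that $G(\bigotimes\psi_i)$ equals $\bigotimes G\psi_i$ up to a phase, for any finite family of pairwise separated sets. This is the factorization which distinguishes locality-preserving channels from merely causal ones in \cite{PC}. Here the quiescent state forces it. We combine it with a comparison between volume and boundary, as in the Garden of Eden theorem \cite{Moore,Myhill}.

\begin{thm}\label{t:exact}
Let $G$ be a nonzero shift-invariant operator on $\cH$, uniformly local with neighbourhood $N$. Then $G$ is a scalar multiple of a RQCA with neighbourhood $N$.
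\end{thm}

\begin{proof}
The identity is localized in every cell, so $G^\dagger G$ is localized in $x+N$ for every $x$. It is therefore a scalar, and we may assume that $G$ is an isometry. We must show that $G$ is onto.

Let $X$ be a self-adjoint unitary localized in cell $0$. Then $Y=G^\dagger XG$ is of the form $y\otimes\Id$, where $y$ is a self-adjoint contraction of $\cH_N$. Put
$$\theta=n^{-|N|}\Tr y^2\le1 .$$
We claim that $\theta=1$. Write $X_x,Y_x$ for the translates of $X,Y$, and $X_I=\prod_{x\in I}X_x$.

Choose $r$ with $N\subseteq\Lambda_r$, and put $\ell=4r+1$. For an integer $L\ge1$, let
$$\Gamma=\{\ell,2\ell,\dots,L\ell\}^d,\qquad T=\{0,1,\dots,(L+1)\ell\}^d .$$
The sets $x+N$, for $x\in\Gamma$, are pairwise separated and contained in $T$. In particular $\Gamma\subseteq T^+$. For $I\subseteq\Gamma$ we have
\begin{equation}\label{e:mult}
G^\dagger X_IG=\prod_{x\in I}Y_x .
\end{equation}
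Indeed, both sides are localized in $I+N$. By Lemma~\ref{l:factor}, both have expectation $\prod_{x\in I}\ip{G\psi_x}{X_xG\psi_x}$ in any product $\bigotimes_{x\in I}\psi_x$ of unit vectors $\psi_x\in\cH_{x+N}$. These expectations determine an operator on $\cH_{I+N}$, by polarization in each factor.

Let $P=GP_TG^\dagger$. This is a projection of rank $n^{|T|}$ whose range lies in $\cH_{T^+}$. By \eqref{e:mult},
$$\Tr(PX_IPX_I)=\Tr\big((P_TG^\dagger X_IGP_T)^2\big)=n^{|T|}\theta^{|I|}.$$
The $X_I$ form a group which preserves $\cH_{T^+}$. So the average $Q=2^{-L^d}\sum_{I\subseteq\Gamma}X_IPX_I$ commutes with every $X_I$, has trace $n^{|T|}$, and has rank at most $n^{|T^+|}$. By the Cauchy--Schwarz inequality,
$$n^{|T|}\Big(\frac{1+\theta}{2}\Big)^{L^d}=\Tr(PQ)=\Tr Q^2\ \ge\ n^{2|T|-|T^+|}.$$
Since $|T^+|-|T|=O(L^{d-1})$, letting $L\to\infty$ gives $\theta=1$.

Thus $y^2=\Id$, and $\|G^\dagger XG\psi\|=\|\psi\|=\|XG\psi\|$ for every $\psi$. This means that $XG\psi$ lies in the range of $G$. Self-adjoint unitaries span the operators of one cell, so by shift-invariance the range of $G$ is stable under all one-cell operators. It is closed and contains $\Omega$, so it is $\cH$.
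\end{proof}

The theorem of \cite{AN} has one direction which goes beyond \cite{SW}, and that direction is the special case $G=\widetilde F$. Indeed, $\widetilde F$ is then unitary. Structural reversibility, applied to the projections onto the letters of cell $0$, shows that $F^{-1}(c)_0$ depends only on $c|_{-N}$. So $F$ is reversible.

Neither shift-invariance nor uniformity can be dropped. On $\Z$, moving the cells $i\ge0$ one step to the right and inserting $q$ at $0$ defines a uniformly local isometry which is not onto. The linearization of $\XOR$, the running example of \cite{AN}, is shift-invariant and everywhere local, and it is not onto either.

\section{Almost Local Isometries}\label{s:robust}

Could a nonunitary isometry at least be very nearly local? The proof above does not exclude it, since it compares exponentially small quantities and any fixed error would swamp them. The answer is nevertheless no.

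\begin{thm}\label{t:robust}
Let $G$ be a shift-invariant isometry of $\cH$ with $s_N(G)\le10^{-4}$. Then $G$ is unitary, and there is a RQCA $V$ with neighbourhood $N$ such that
$$\|G-V\|\le6\,s_N(G).$$
\end{thm}

The constants do not depend on $d$, $n$ or $N$. The idea is to feed $G$ many distant copies of the same input. The total error stays bounded, so the error per copy vanishes, and $V$ is what $G$ does to a typical copy. This is in the spirit of Hyers' theorem on almost additive maps \cite{Hyers}.

We use one result from property testing. The left-hand side below is the acceptance probability of the product test of Harrow and Montanaro \cite[Lemma~2]{HM}. The bound is due to Soleimanifar and Wright \cite{SoW}. We write $[k]=\{1,\dots,k\}$.

\begin{lem}[Product test \cite{HM,SoW}]\label{l:test}
Let $K$ be a finite-dimensional Hilbert space and $g\in K^{\otimes k}$ a unit vector. Let $\rho_I$ be the reduction of $g$ to the factors in $I$. Let $\omega$ be the maximum of $|\ip{v_1\otimes\dots\otimes v_k}{g}|^2$ over unit vectors $v_j\in K$. Then
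$$2^{-k}\sum_{I\subseteq[k]}\Tr\rho_I^2\le\frac23+\frac13\,\omega^2 .$$
\end{lem}

\begin{lem}[Almost tensor powers]\label{l:power}
Let $K$ be a finite-dimensional Hilbert space and $\beta<1/6$. Suppose that a nonzero vector $g_J\in K^{\otimes J}$ is given for each nonempty finite $J\subset\Z$. Suppose that $g_{J+1}$ is the translate of $g_J$, and that $D(g_{I\cup J},g_I\otimes g_J)\le\beta$ whenever $I\cap J=\emptyset$. Then there is a unit vector $v\in K$ such that $D(g_{[k]},v^{\otimes k})\le3\beta$ for every $k$.
\end{lem}

\begin{proof}
Normalize the $g_J$ and fix $k$. The reduction $\rho_I$ of $g_{[k]}$ to a nonempty $I\subseteq[k]$ is within distance $\beta$ of $g_I$, and it satisfies $\ip{g_I}{\rho_Ig_I}\ge1-\beta^2$. Hence $\Tr\rho_I^2\ge1-2\beta^2$. Lemma~\ref{l:test} gives $\omega^2\ge1-6\beta^2$, so $\omega\ge\frac12$ and $1-\omega\le6\beta^2/(1+\omega)\le4\beta^2$. Thus $g_{[k]}$ is within $2\beta$ of a product $v_1\otimes\dots\otimes v_k$ of unit vectors. Taking reductions,
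\begin{equation}\label{e:window}
D\Big(g_I,\bigotimes_{j\in I}v_j\Big)\le3\beta\qquad(\emptyset\ne I\subseteq[k]).
\end{equation}
Compare $I=[k-1]$ with $I=[k-1]+1$. By translation invariance,
$$\prod_{j<k}\big(1-D(v_j,v_{j+1})^2\big)\ge1-36\beta^2>0 .$$
So $\sum_{j<k}D(v_j,v_{j+1})^2\le C$, where $C=-\ln(1-36\beta^2)$ does not depend on $k$.

Take $k=m^2$ and cut $[k]$ into $m$ intervals of length $m$. In one of them, consecutive vectors $v_j$ are at distance at most $\sqrt{C/m}$. Let $u_m$ be the first vector of that interval. For each fixed $h$, \eqref{e:window} and translation invariance give $D(g_{[h]},u_m^{\otimes h})\le3\beta+o(1)$ as $m\to\infty$. Any cluster point $v$ of $(u_m)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:robust}]
Put $\eps=s_N(G)$ and $\delta=\sqrt\eps\le1/100$. By Theorem~\ref{t:exact} we may assume $\eps>0$. Linear maps defined on a space of finite dimension $a$ are treated as vectors, with scalar product $\ip{M}{M'}=\Tr(M^\dagger M')/a$ and norm $\|\cdot\|_2$. This scalar product is multiplicative under tensor products.

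\medskip\noindent\emph{Step 1: the maps $G_T$ almost factorize.}
Let $T_1,T_2$ be nonempty and separated. We show that
\begin{equation}\label{e:hs}
D(G_{T_1\cup T_2},G_{T_1}\otimes G_{T_2})\le3\delta .
\end{equation}
Let $Z=(G_{T_1}\otimes G_{T_2})^\dagger G_{T_1\cup T_2}$. This is a contraction, and its normalized trace $z$ is the scalar product of the two maps.

For a uniformly random unit vector $\psi\in\mathbb C^a$,
$$\mathbb E\big[\overline{\ip{\psi}{E\psi}}\,\ip{\psi}{E'\psi}\big]=\frac{\overline{\Tr E}\,\Tr E'+\Tr(E^\dagger E')}{a(a+1)} .$$
In an orthonormal basis of operators starting with $\Id$, this form is diagonal. Its entry is $1$ on $\Id$ and $1/(a+1)\le\frac13$ on the other elements. Expand $Z$ in the product of two such bases, and average Lemma~\ref{l:factor}(b) over independent $\psi_1,\psi_2$. We get
$$1-6\eps\le|z|^2+\tfrac13\big(\|Z\|_2^2-|z|^2\big)\le\tfrac13+\tfrac23|z|^2 .$$
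So $|z|^2\ge1-9\eps$. Both maps in \eqref{e:hs} have $\|\cdot\|_2\le1$, and \eqref{e:hs} follows.

\medskip\noindent\emph{Step 2: an isometry on each finite set.}
Fix a nonempty finite $T$. Choose an integer $p\ge1$ such that the translates $T_j=T+jpe_1$, $j\in\Z$, are pairwise separated, where $e_1=(1,0,\dots,0)$. For a nonempty finite $J\subset\Z$, put $T_J=\bigcup_{j\in J}T_j$. For $\psi$ in $\cH_T$ or $\cH_{T^+}$, let $\psi^J$ be the tensor product of the translates of $\psi$ by $jpe_1$, $j\in J$.

Let $K$ be the space of linear maps $\cH_T\to\cH_{T^+}$. By shift-invariance and \eqref{e:hs}, the vectors $g_J=G_{T_J}\in K^{\otimes J}$ satisfy the hypotheses of Lemma~\ref{l:power} with $\beta=3\delta$. Also $\|g_J\|_2^2\ge1-\eps$ by Lemma~\ref{l:factor}(a). So there is $V_T\in K$, with $\|V_T\|_2=1$, such that
\begin{equation}\label{e:overlap}
|\ip{V_T^{\otimes k}}{g_{[k]}}|^2\ge(1-81\eps)(1-\eps)\ge1-82\eps\qquad\text{for all }k .
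\end{equation}
Since $g_{[k]}$ is a contraction, the left side is at most $\mu^{2k}$, where $\mu$ is the mean of the eigenvalues of $(V_T^\dagger V_T)^{1/2}$. Hence $\mu\ge1$. The mean of their squares is $1$, so they all equal $1$, and $V_T$ is an isometry.

We now pass from the average \eqref{e:overlap} to individual inputs. We claim that
\begin{equation}\label{e:model}
D\big(G\psi^J,(V_T\psi)^J\big)\le10\delta\qquad\text{for every unit $\psi\in\cH_T$ and every $J$.}
\end{equation}
Complete $b_1=\psi$ to an orthonormal basis $(b_i)$ of $\cH_T$. Each word $w$ of length $k$ in the indices gives a basis vector $b_w=b_{w_1}\otimes\dots\otimes b_{w_k}$ of $\cH_{T_{[k]}}$. The numbers $|\ip{V_T^{\otimes k}b_w}{Gb_w}|^2$ are at most $1$. By \eqref{e:overlap} and Cauchy--Schwarz, their mean is at least $1-82\eps$.

As $k\to\infty$, the proportion of words equal to $1$ throughout some translate of $J$ tends to $1$. So for large $k$ one such word satisfies
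$$|\ip{V_T^{\otimes k}b_w}{Gb_w}|^2\ge1-83\eps .$$
By shift-invariance we may replace $J$ with that translate. Let $\Pi$ be the projection localized in $T_J^+$ which tests for $(V_T\psi)^J$. It fixes $V_T^{\otimes k}b_w$, so $\|\Pi Gb_w\|^2\ge1-83\eps$. The set $T_J^++N$ misses every $T_j$ with $j\notin J$, so $b_w$ and $\psi^J$ have the same reduction to it. By \eqref{e:sig}, $\|\Pi G\psi^J\|^2\ge1-84\eps$.

Finally, $\Pi$ commutes with $P_{T_J^+}$, and their product projects onto the vector $(V_T\psi)^J$. Lemma~\ref{l:factor}(a) and the union bound give $|\ip{(V_T\psi)^J}{G\psi^J}|^2\ge1-85\eps$. This proves \eqref{e:model}.

\medskip\noindent\emph{Step 3: gluing.}
Let $\psi,\phi$ be finite unit vectors. Call $\phi$ a \emph{model} for $\psi$ if there is a spacing $p$, large enough for $\psi^J$ and $\phi^J$ to be defined, such that $D(G\psi^J,\phi^J)\le10\delta$ for all $J$. Any positive multiple of $p$ then works too. If $\phi$ and $\phi'$ are two models for $\psi$, a large common spacing gives
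$$1-|\ip{\phi}{\phi'}|^{2|J|}\le(20\delta)^2<1\qquad\text{for all }J .$$
So a model is unique up to a phase.

By \eqref{e:model}, $V_T\psi$ is a model for $\psi$. Since $\Omega$ is its own model, we can fix the phase of $V_T$ by requiring $V_T\Omega=\Omega$. If $T\subseteq T'$, the injective linear maps $V_T$ and $V_{T'}|_{\cH_T}$ take proportional values at every vector. They are therefore proportional, and they are equal because both fix $\Omega$. Translates of models are models of translates, so the same argument shows that the family $(V_T)$ is compatible with translations. Thus the $V_T$ extend to a single shift-invariant isometry $V$ of $\cH$.

\medskip\noindent\emph{Step 4: $V$ is a RQCA.}
Let $A$ be finite, let $U$ be a unitary localized in a finite set $B$ disjoint from $A+N$, and let $\psi$ be a finite unit vector. Choose a finite $T\supseteq(A+N)\cup B$ with $\psi\in\cH_T$. Then $A\subseteq T^+$. Put $A_J=\bigcup_{j\in J}(A+jpe_1)$.

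The vectors $\psi^J$ and $(U\psi)^J$ have the same reduction to $A_J+N$. Let $\sigma,\sigma'$ be the reductions of $V\psi$ and $VU\psi$ to $A$. Reducing \eqref{e:model} to $A_J$ and using the definition of $\eps$, we obtain
$$D(\sigma^{\otimes J},\sigma'^{\otimes J})\le20\delta+\eps<1\qquad\text{for all }J .$$
The distance between tensor powers of distinct states tends to $1$, so $\sigma=\sigma'$.

Hence, for $X$ localized in $A$, the operators $V^\dagger XV$ and $U^\dagger V^\dagger XVU$ have the same expectation in every finite vector. They are equal, for every such $U$, so $V^\dagger XV$ is localized in $A+N$. By Theorem~\ref{t:exact}, $V$ is a RQCA with neighbourhood $N$.

\medskip\noindent\emph{Step 5: $G$ is unitary.}
The isometry $W=V^\dagger G$ fixes $\Omega$ and so preserves $\Omega^\perp$. By \eqref{e:model} with $|J|=1$ and continuity, $|\ip{\phi}{W\phi}|^2\ge1-100\eps$ for every unit vector $\phi$. Take $\phi=(\Omega+\psi)/\sqrt2$, where $\psi\perp\Omega$ is a unit vector, and put $\lambda=\ip{\psi}{W\psi}$. Then
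$$2+2\operatorname{Re}\lambda\ge|1+\lambda|^2\ge4-400\eps ,$$
so $\|W\psi-\psi\|^2=2-2\operatorname{Re}\lambda\le400\eps$. Therefore
$$\eta:=\|W-\Id\|=\|G-V\|\le20\delta\le\tfrac15 .$$
In particular $W$ is invertible, and $G$ is unitary.

\medskip\noindent\emph{Step 6: the linear bound.}
Let $E=W-\Id$ and $M=(W-W^\dagger)/2i$. By the spectral theorem, $\|M\|=\eta\sqrt{1-\eta^2/4}\ge0.99\,\eta$. Put $h(\phi)=\ip{\phi}{E\phi}$, so that $\operatorname{Im}h(\phi)=\ip{\phi}{M\phi}$.

Let $\psi\in\cH_T$ be a unit vector, with $T$ finite. Let $\psi'\in\cH_{T'}$ be its translate to a set $T'$ separated from $T$. Let $X$ be the operator localized in $T$ which acts on $\cH_T$ as $\ket\psi\bra\Omega$, and put
$$Y=W^\dagger XW=G^\dagger(VXV^\dagger)G .$$
The operator $VXV^\dagger$ is localized in $T^+$, and $T^++N$ misses $T'$. So by \eqref{e:sig}, the sesquilinear form
$$(a,b)\mapsto\ip{a\otimes\psi'}{Y(b\otimes\psi')}-\ip{a}{Yb}$$
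on $\cH_T$ has modulus at most $2\eps$ when $a=b$ is a unit vector. By polarization, its norm is at most $4\eps$.

Take $a=\psi$ and $b=\Omega$. Expand $Y=X+E^\dagger X+XE+E^\dagger XE$ and use $E\Omega=0$. This gives
$$\big|\,\overline{h(\psi\otimes\psi')}+h(\psi')-\overline{h(\psi)}\,\big|\le4\eps+\eta^2 .$$
Since $h(\psi')=h(\psi)$, the imaginary part yields $2|\ip{\psi}{M\psi}|\le\|M\|+4\eps+\eta^2$. Taking the supremum over finite unit vectors, we get $\|M\|\le4\eps+\eta^2$. Thus $0.99\,\eta\le4\eps+\eta/5$, and $\eta\le6\eps$.
\end{proof}

\begin{cor}\label{c:dist}
Let $\mathcal R_N$ be the set of RQCA with neighbourhood $N$. Every shift-invariant isometry $G$ satisfies
$$\tfrac12\,s_N(G)\ \le\ \inf_{V\in\mathcal R_N}\|G-V\|\ \le\ 2\cdot10^4\,s_N(G).$$
\end{cor}

\begin{proof}
The left inequality follows from $D(G\rho G^\dagger,V\rho V^\dagger)\le\|G-V\|$. The right one follows from Theorem~\ref{t:robust} if $s_N(G)\le10^{-4}$. Otherwise it holds because $\mathcal R_N$ contains a translation and $\|G-V\|\le2$.
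\end{proof}

So the linear rate in Theorem~\ref{t:robust} is optimal. Nor can one conclude that $G$ itself is local. For small $t\ne0$, the unitary $\exp(it\ket\Omega\bra\Omega)$ is shift-invariant and close to the identity, yet it violates the factorization of Lemma~\ref{l:factor} with $\eps=0$, whatever $N$ is.

In \cite{AN}, Bob signals to Alice through the linearization of a nonreversible CA by flipping a phase far from her cells. Theorem~\ref{t:robust} says that some such protocol exists for \emph{every} shift-invariant isometry which is not onto. For any prescribed distance, there are a finite region for Alice and two states which agree within that distance of it, such that one step later she can tell them apart with a bias greater than $10^{-4}$.

\section{Everywhere Locality in Higher Dimensions}\label{s:open}

From now on, $F$ is a classical CA which fixes the quiescent configuration and is one-to-one on finite configurations, and $\widetilde F\ket x=\ket{F(x)}$. We call $F$ \emph{open} if it is an open map on the space of all configurations, with the product topology. The following criterion underlies the one-dimensional argument of \cite{AN}. We prove it in the form we need.

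\begin{prop}\label{p:crit}
Let $A$ be finite and nonempty. Then $\widetilde F$ is local at $A$, for some neighbourhood, if and only if there is a finite set $B$ such that, for all finite configurations $x,y$,
$$F(x)|_{\overline A}=F(y)|_{\overline A}\ \Longrightarrow\ x|_{\overline B}=y|_{\overline B}.$$
\end{prop}

\begin{proof}
Let $X$ be the matrix unit $\ket a\bra b$ localized in $A$. The entry $\bra x\widetilde F^\dagger X\widetilde F\ket y$ is $1$ if
$$F(x)|_A=a,\qquad F(y)|_A=b,\qquad F(x)|_{\overline A}=F(y)|_{\overline A},$$
and it is $0$ otherwise. If all the operators $\widetilde F^\dagger X\widetilde F$ are localized in $B$, the implication follows.

Conversely, assume the implication with $B\supseteq A$, and let $r$ be a radius for $F$. The entry vanishes unless $x=y$ off $B$, and in that case $F(x)=F(y)$ off $B+\Lambda_r$ automatically. So, for pairs which agree off $B+\Lambda_{2r}$, the entry depends only on their restrictions to $B+\Lambda_{2r}$, and for all other pairs it is $0$. The operator is thus localized in that finite set.
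\end{proof}

\begin{thm}\label{t:open}
For every $d\ge2$ there are two CA $F$ and $F^*$ on $\Z^d$, with eight states, radius one, and one-to-one on finite configurations, such that:
\begin{itemize}
\item[(i)] $F$ is not open, but its linearization is everywhere local;
\item[(ii)] $F^*$ is open, but its linearization is not everywhere local.
\end{itemize}
\end{thm}

A cell holds three bits $(c,u,w)$, added modulo $2$, and the quiescent state is $(0,0,0)$. The layer $c$ never changes. It controls two linear maps $L_c(u,w)=(u',w')$ and $L_c^*(u,w)=(u'',w'')$, defined at each cell $v$ by
\begin{align*}
u'_v&=u_v+c_{v-e_1}u_{v-e_1}, & w'_v&=w_v+w_{v-e_1}+w_{v-e_2}+(1+c_v)u_v,\\
u''_v&=u_v+c_vu_{v+e_1}+(1+c_v)w_v, & w''_v&=w_v+w_{v+e_1}+w_{v+e_2}.
\end{align*}
Here $e_1,e_2$ are the first two coordinate vectors. We set
$$F(c,\zeta)=(c,L_c\zeta),\qquad F^*(c,\zeta)=(c,L_c^*\zeta).$$
The two linear maps are transposes: $(L_c\xi)\cdot\zeta=\xi\cdot(L_c^*\zeta)$ for the standard dot product modulo $2$, whenever $\xi$ has finite support.

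For every $c$, both maps are one-to-one on finitely supported arguments. For $L_c$, a lexicographically smallest $1$ of $u$ survives in $u'$, and if $u=0$ the same is true of $w$ and $w'$. For $L_c^*$, use a lexicographically largest $1$, first in $w$ and then in $u$.

The ingredients are classical. The layer $u$ is a controlled $\XOR$, as in Kari's constructions \cite{Kari}. The layer $w$ follows Ledrappier's three-cell rule \cite{Led}. Transposition of linear automata is used in \cite{Bar,Phung}. What matters here is the coupling. A long run of $1$'s in $u$ can end invisibly at a cell where $c=0$, but it then deposits a $1$ in $w'$, and the three-cell rule cannot cancel such deposits when there is only one per row.

\begin{lem}[Confinement]\label{l:conf}
Let $m\ge0$ and $R=3m+(2m+1)^2+1$. For every $c$ and every finitely supported $\xi$, if $L_c\xi$ is supported in $\Lambda_m$, then $\xi$ is supported in $\Lambda_R$.
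\end{lem}

\begin{proof}
The map $L_c$ acts separately on the planes parallel to $e_1,e_2$. By injectivity, $\xi=(u,w)$ vanishes on the planes that miss $\Lambda_m$. So we may assume $d=2$. Write cells as $(i,j)$, with $i$ the column and $j$ the row, and put
$$f_{i,j}=w_{i,j}+w_{i-1,j}+w_{i,j-1}=w'_{i,j}+(1+c_{i,j})u_{i,j}.$$

The leftmost $1$ in a row of $u$ is a $1$ of $u'$. So $u$, and with it $f$, vanishes unless $|j|\le m$ and $i\ge-m$. For $i>m$ we have
$$u_{i,j}=c_{i-1,j}u_{i-1,j},\qquad f_{i,j}=(1+c_{i,j})u_{i,j}.$$
Hence, in the columns $i>m$, each row of $f$ contains at most one $1$. If that row of $u$ has a $1$ in these columns, then $f$ has its $1$ at the rightmost $1$ of $u$.

Now consider $w$. The leftmost $1$ of its lowest nonzero row is a $1$ of $f$, and so is the lowest $1$ of its leftmost nonzero column. Any $1$ in its highest nonzero row has a $1$ of $f$ just above it. So $w$ vanishes unless $-m\le j<m$ and $i\ge-m$.

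Use $w_{i,j-1}=f_{i,j}+w_{i,j}+w_{i-1,j}$, going down from row $m$. It shows that $w_{i,j}=1$ requires a $1$ of $f$ in one of the columns $i-2m,\dots,i$. As $f$ has at most $2m+1$ ones to the right of column $m$, at most $(2m+1)^2$ columns $i>3m$ meet the support of $w$. So $w$ vanishes on some column $i_0$ with $3m<i_0\le R$.

Suppose that $w$ has a $1$ to the right of column $i_0$. Take the lowest row $j$ in which this happens. Let $i_1\le i_2$ be the first and last columns $i>i_0$ with $w_{i,j}=1$. Then $f_{i_1,j}=f_{i_2+1,j}=1$, which gives two ones in a single row to the right of column $m$. This is impossible. Hence $w$ vanishes for $i\ge i_0$. Then $f$ vanishes for $i>i_0$, and so does $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:open}]
(i) Let $(c,\zeta)$ and $(c',\zeta')$ be finite configurations whose images under $F$ agree off $\Lambda_m$. Then $c=c'$ off $\Lambda_m$, and
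$$L_c(\zeta+\zeta')=(L_c\zeta+L_{c'}\zeta')+(L_c+L_{c'})\zeta'$$
is supported in $\Lambda_{m+1}$. By Lemma~\ref{l:conf}, $\zeta=\zeta'$ outside a box depending only on $m$. By Proposition~\ref{p:crit}, $\widetilde F$ is everywhere local.

The open set $O=\{u_0=1\}$ contains the constant configuration $(1,1,0)$, whose image is the constant $(1,0,0)$. For $k\ge1$, let $c^{(k)}$ equal $1$ everywhere except at $-ke_1$. Then $(c^{(k)},0,0)$ tends to $(1,0,0)$. Any preimage of $(c^{(k)},0,0)$ satisfies $u_v=c^{(k)}_{v-e_1}u_{v-e_1}$. So $u$ vanishes at $(1-k)e_1$ and at all later cells of that row, including $0$. Thus $(c^{(k)},0,0)\notin F(O)$, and $F(O)$ is not open.

(ii) Let $c$ be the indicator of $\{-ke_1,\dots,-e_1\}$, and $u$ the indicator of $\{-ke_1,\dots,-e_1,0\}$. The finite configurations $(c,u,0)$ and $(c,0,0)$ differ at $-ke_1$, while their images under $F^*$ differ only at cell $0$. Since $k$ is arbitrary, Proposition~\ref{p:crit} shows that the linearization of $F^*$ is not local at $\{0\}$.

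It remains to prove that $F^*$ is open. Fix any configuration $(c,\zeta)$ and any $m$, and let $R$ be as in Lemma~\ref{l:conf}. Let $(c',\zeta')$ agree with $F^*(c,\zeta)$ on $\Lambda_R$. We must find a preimage of $(c',\zeta')$ which agrees with $(c,\zeta)$ on $\Lambda_m$.

The value of $L_c^*\zeta$ at a cell involves $c$ only at that cell. So $t=\zeta'+L_{c'}^*\zeta$ vanishes on $\Lambda_R$. Consider the compact linear space
$$S=\{L_{c'}^*\chi:\ \chi\text{ vanishes on }\Lambda_m\},$$
and suppose $t\notin S$. Then there is a finite window on which $t$ differs from every element of $S$. Linear algebra in this window gives a finitely supported $\xi$ which is orthogonal to $S$ and satisfies $\xi\cdot t=1$. Orthogonality to $S$ means that $L_{c'}\xi$ is supported in $\Lambda_m$. By Lemma~\ref{l:conf}, $\xi$ is supported in $\Lambda_R$, so $\xi\cdot t=0$, a contradiction.

Hence $t=L_{c'}^*\chi$ for some $\chi$ vanishing on $\Lambda_m$, and $(c',\zeta+\chi)$ is the required preimage.
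\end{proof}

The signalling protocol of \cite{AN} turns these examples into concrete statements. With $F^*$, a single cell is enough for Alice to hear Bob from any distance, although the automaton is open. With $F$, which is not open, each finite region she may occupy has a horizon beyond which Bob cannot reach her.

\section{Conclusion}

Replacing unitaries by isometries of the space of finite configurations produces no new quantum cellular automata. This remains true, up to a proportionally small change in operator norm, if a small amount of long-range signalling is allowed. The obstruction found in \cite{AN} is therefore not a defect of linearization. A nonreversible theory has to change the setting, for instance by admitting an environment, as in \cite{PC,SCTS}, or by weakening locality, as in \cite{SS}. In the latter direction, everywhere locality and openness part ways as soon as $d\ge2$.

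We have not optimized the threshold $10^{-4}$, and we do not know its true value. For linearizations of nonreversible CA, the protocol of \cite{AN} gives $s_N=1$ for every $N$. Does every shift-invariant isometry which is not onto allow such perfect signalling?

\end{document}
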